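\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\LL}{\mathbf L}
\newcommand{\bA}{\bar A}
\newcommand{\bO}{\bar\Omega}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\quad}

\title{A short proof of the shifted Darboux theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Darboux theorem of Bouaziz and Grojnowski: over any base, an affine dg-scheme with an exact $(-n)$-shifted symplectic form, $n>0$, is a twisted shifted cotangent bundle if the Witt class of its cotangent complex vanishes. We choose a model on which the form is strictly non-degenerate, and a primitive of the form then defines the isomorphism. The local normal form follows. For $n=4r+2$ it involves a quadratic bundle, which need not split off as a factor.
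\end{abstract}

\maketitle

Fix a field $k$ of characteristic zero, an integer $n\geq1$, and a finitely presented morphism $\Spec A\to\Spec R$ of affine dg-schemes over $k$. Write $\LL_A$ for its cotangent complex, $\LL\Omega_A$ for its Hodge completed de Rham complex, and $M^\dagger=M^*[n]$. A \emph{$(-n)$-shifted symplectic form} \cite{PTVV} is a class
\[
\omega=\omega_2+\omega_3+\cdots\in H^{2-n}(F^2\LL\Omega_A)
\]
whose leading term gives a quasi-isomorphism $\LL_A^\dagger\to\LL_A$. Such a form has two invariants: the class of $\omega_2$ in the Witt group of $A$, and the class of $\omega$ in $H^{2-n}(\LL\Omega_A)$. We call $\omega$ \emph{exact} if the second is zero.

Both invariants vanish for the \emph{twisted shifted cotangent bundles}. One of these is attached to an $R$-algebra $B$ and a cycle $f\in B^{1-n}$. It is the algebra $\Sym_B\LL_B^\dagger$, with the differential for which the Liouville form $\lambda$ satisfies $D\lambda=df$, and its symplectic form is $d\lambda$.

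\smallskip

The main theorem of Bouaziz and Grojnowski \cite[Theorem 3.6]{BG} is the converse: if both invariants vanish, then the whole of $\Spec A$ is a twisted shifted cotangent bundle. In this note we prove that theorem again, in full, and deduce the local normal form.\footnote{For $n\equiv2\bmod4$ the local form is described in \cite{BG} as the product of a twisted cotangent bundle and a quadratic bundle. Taken literally this is too strong, as we show in 3.5. We prove the corrected statement, in which the quadratic bundle is twisted too; it agrees with \cite{BBJ,P}. Theorem 3.6 of \cite{BG} is not affected.}
The local form over a field was found independently by Brav, Bussi and Joyce \cite{BBJ}, and \cite[Remark 2.15]{JS} compares the two descriptions. Park \cite{P} has extended the local form to families of Artin stacks and to forms which need not be exact, and Karpov \cite{K} gives an analytic version for $n=2$. We know of no earlier proof of the statement for a whole affine chart other than that of \cite{BG}.

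\smallskip

Our argument is in three steps.

Step 1 is linear algebra over the ordinary ring $H^0(A)$. If the Witt class vanishes, the restriction of $\LL_A$ is represented by a complex $M$ of projective modules in degrees $[-n,0]$, on which $\omega_2$ is an \emph{isomorphism} $M^\dagger\to M$, and whose middle term has a Lagrangian.

In step 2 we find a model of $A$ whose K\"ahler differentials restrict to $M$ itself. This is done by adding and cancelling pairs of generators $z,Dz$.

In step 3 we let $B$ be generated by the top half of the generators. For degree reasons it is closed under $D$. By the Poincar\'e lemma for a polynomial ring, $\omega$ has a primitive $\phi\in A\otimes_B\Omega_B$, with $D\phi=df$ for some $f\in B$. Such a $\phi$ is the same thing as a morphism to the twisted cotangent bundle, and by step 1 this morphism is an isomorphism.

\smallskip

Thus we do not need the dg-Frobenius theorem of \cite{BG}, nor the degeneration to the untwisted bundle, the specialisation of closed forms along it, or the final correction of the form. Unlike the local proofs, we use neither a Hamiltonian in Darboux coordinates \cite{BBJ} nor a tower of symplectic pushforwards \cite{P}. The local form needs only steps 2 and 3.

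\smallskip

\S0 collects background. The results of \S1 belong to algebraic surgery \cite{Ra,Ba} and are not new; we prove them so that nothing is left to a reference. \S2 is an analogue of Wall's realisation of chain complexes by cell complexes \cite{W}, and a global version of the minimal models of \cite[Theorem 4.1]{BBJ}. The theorem is proved in \S3. Mapping to a cotangent bundle by means of a primitive is a classical device. In the shifted setting, working with a primitive on a strictly non-degenerate model is due to \cite[\S5]{BBJ}, and a homotopical form of the resulting map is Park's Lagrangian factorisation \cite{P}. What we add is that the Witt hypothesis provides such a model globally, and that on it the map can be written down at once.

\section*{Conventions}

A cdga is non-positively graded, has differential $D$, and lies over a fixed cdga $R$. Differential forms are relative to $R$ unless another base is shown. The de Rham differential is $d$, with $dD+Dd=0$, and the degree of a form is its internal degree. The shift called $d$ in \cite{BG} is our $n$. Symmetric and exterior powers are graded. A quis is a quasi-isomorphism, and cdgas are \emph{equivalent} if they are joined by a chain of quis's.

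\section*{0. Models}

\para{0.1}
Let $B$ be a non-positively graded commutative $k$-algebra. Let $W$ be a graded $B^0$-module in negative degrees, with each $W^i$ finitely generated and projective. Put $B[W]=B\otimes_{B^0}\Sym_{B^0}W$. The \emph{linear part} of an element of $B[W]$ is its component in $B^0\otimes W=W$.

\begin{lemma}
{\rm i)} A morphism of graded $B$-algebras $B[W']\to B[W]$ is an isomorphism if its linear part $W'\to W$ is.

{\rm ii)} For $A=B[W]$, the sequence
$0\to B\to A\xrightarrow{d}\Omega^1_{A/B}\xrightarrow{d}\Omega^2_{A/B}$
is exact.
\end{lemma}

\begin{proof}
(i) The image of a generator of degree $i$ differs from its linear part by an element of $B[W^{>i}]$. Use descending induction on $i$.

(ii) Give $W$ weight one and $B$ weight zero. If $\iota$ is contraction with the Euler field of this grading, then $d\iota+\iota d$ is multiplication by the weight. The weight zero part of the de Rham complex is $B$.
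\end{proof}

\para{0.2}
A cdga $A$ is \emph{finitely presented}, or f.p., if $H^0(A)$ is a finitely presented $H^0(R)$-algebra and $\LL_A$ is perfect.\footnote{This is the criterion of \cite[Corollary 1.4]{BG}. In the theorem one cannot ask that $B$ be built from finitely many \emph{free} cells. That would make $\det\LL_A$ trivial, which fails for $T^*[-1]U$ when $U$ is smooth and affine and $K_U^{2}$ is non-trivial.}
A \emph{model} is a cdga whose underlying graded algebra is $(R\otimes_{R^0}A^0)[V]$, with $A^0$ smooth over $R^0$. It is \emph{finite} if $V$ is bounded.

For a model write $\bA=H^0(A)=A^0/I$, and denote $-\otimes_A\bA$ by a bar. So $\bO_A$ is a complex of finitely generated projective $\bA$-modules. Its term in degree $0$ is $\Omega_{A^0/R^0}\otimes\bA$, and its term in degree $i<0$ is $V^i/IV^i$. If $a\in A$ has negative degree, then $\overline{da}$ is the linear part of $a$ modulo $I$.

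We use three standard facts about cotangent complexes.

\smallskip
(a) Every f.p.\ cdga is equivalent to a model. Indeed it can be built from $R$ by attaching finitely many cells in each degree \cite[proof of Theorem 7.4.3.18]{L}.

(b) For a model, $\Omega_A$ represents $\LL_A$, and $\prod_{i\geq p}\Omega^i_A[-i]$ with differential $d+D$ represents $F^p\LL\Omega_A$. This is because a model is cofibrant over a smooth $R$-algebra; compare \cite[\S2.3]{BBJ}.

(c) A morphism of cdgas is a quis if it is an isomorphism on $H^0$ and its cotangent complex vanishes \cite[Corollary 7.4.3.4]{L}. A bounded above module vanishes if its derived restriction to $H^0$ does. So a morphism of models is a quis if it induces an isomorphism on $\bA$ and a quis on $\bO$.

\para{0.3}
To \emph{shrink} a model is to replace it by $A\otimes_{A^0}E$, where $E$ is \'etale over $A^0$ and $E/IE=\bA$. As $E$ is flat and $I$ kills $H^*(A)$, the map $A\to A\otimes_{A^0}E$ is a quis. So shrinking changes the ambient smooth scheme $\Spec A^0$, but changes neither the dg-scheme $\Spec A$ nor the complex $\bO_A$.

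For example, we may invert an element of $1+I$. Hence an open condition on $\Spec A^0$ which holds along $\Spec\bA$ may be assumed to hold everywhere.

\begin{lemma}
Let $U$ be a finitely generated projective $A^0$-module. After shrinking,

{\rm i)} a given direct summand of $U/IU$ lifts to a direct summand of $U$;

{\rm ii)} if $U$ has a non-degenerate symmetric or alternating form, a given Lagrangian summand of $U/IU$ lifts to a Lagrangian summand of $U$.
\end{lemma}

\begin{proof}
A summand is an eigenspace of an involution. A Lagrangian summand has a Lagrangian complement, since $2$ is invertible, so Lagrangian summands are exactly the eigenspaces of skew-adjoint involutions. It is therefore enough to lift involutions.

Lift the given involution to an endomorphism $\tau$, skew-adjoint in case (ii), and put $\epsilon=\tau^2-1$. As $\epsilon U\subset IU$, Cayley--Hamilton gives a monic $\chi\equiv t^r\bmod I$ with $\chi(\epsilon)=0$. Consider the equation
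\[
(1+t)g^2=1\quad\text{in }A^0[t]/\chi .
\]
This is a system of $r$ equations in the $r$ coefficients of $g$. Its Jacobian is multiplication by the unit $2(1+t)g$, so it defines an \'etale $A^0$-algebra. Modulo $I$ the element $t$ is nilpotent, and the binomial series for $(1+t)^{-1/2}$ is a solution. A section of an affine \'etale morphism is open and closed, so by inverting one element we get an algebra $E$ with $E/IE=\bA$, over which this solution lifts. Then $\tau g(\epsilon)$ is the required involution.
\end{proof}

\section*{1. Linear algebra}

In this section a complex is a bounded complex of finitely generated projective modules over the ordinary ring $\bA$. A quis between complexes is thus a homotopy equivalence.

\para{1.1}
A \emph{form} is a complex $C$ with a cycle $\omega\in\wedge^2C$ of degree $-n$, such that the induced map $\omega:C^\dagger\to C$ is a quis. It is \emph{strict} if this map is an isomorphism. Two forms are \emph{equivalent} if a quis carries one to the other, up to a boundary.

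A \emph{Lagrangian} is a chain map $p:C\to Q$, together with $h\in\wedge^2Q$ satisfying $Dh=p(\omega)$, such that
\[
Q^\dagger\xrightarrow{\ \omega p^\dagger\ }C\xrightarrow{\ p\ }Q
\]
has acyclic total complex. The total complex is formed using $h$ as the null-homotopy of the composite. A form is \emph{metabolic} if it has a Lagrangian; this depends only on its equivalence class. A form $C$ is \emph{zero in the Witt group} if $C\oplus X$ is metabolic for some metabolic $X$. The Lagrangians of \cite[3.1]{BG} are those with $p$ onto and $h=0$.

A \emph{strict Lagrangian} is a subcomplex $S\subset C$, degreewise a summand, such that $\omega$ vanishes in $\wedge^2(C/S)$ and induces an isomorphism $(C/S)^\dagger\to S$.

\begin{lemma}
A metabolic form is equivalent to a strict form with a strict Lagrangian.
\end{lemma}

\begin{proof}
Adding a contractible complex to $C$, we may assume that $p$ is onto. Lifting $h$ to $\wedge^2C$ and subtracting its boundary from $\omega$, we may assume that $h=0$. Then $\omega$ induces a quis $u:Q^\dagger\to\ker p$. Push $C$ out along a homotopy inverse of $u$. We get an equivalent form on an extension
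\[
0\to Q^\dagger\to M\to Q\to0,
\]
for which $u:Q^\dagger\to Q^\dagger$ is homotopic to the identity. The map
\[
\ker(\wedge^2M\to\wedge^2Q)\longrightarrow Q^\dagger\otimes Q
\]
which sends $\omega$ to $u$ is a surjection of complexes. So the homotopy lifts, and after changing $\omega$ by a boundary we have $u=1$. Now $\omega:M^\dagger\to M$ is an isomorphism on the subcomplexes $Q^\dagger$, and by symmetry on the quotients.
\end{proof}

\para{1.2}
If $M$ is a strict form and $n$ is even, the module $M^{-n/2}$ has a non-degenerate form. It is symmetric if $n\equiv2\bmod4$, and alternating if $n\equiv0\bmod4$. Call a form $M$ \emph{split} if it is strict, lies in degrees $[-n,0]$, and, for $n$ even, $M^{-n/2}$ has a Lagrangian summand.

\begin{proposition}
Let $C$ be a form which is zero in the Witt group, with $H^i(C)=0$ for $i>0$. Then $C$ is equivalent to a split form.
\end{proposition}

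\begin{proof}
We first show that $C$ is metabolic. Let $p:C\oplus X\to Q$, $h$ be a Lagrangian, where $X$ is metabolic. By lemma 1.1 we may take $X$ strict, with a strict Lagrangian $S$. Adding the cone of $1_X$ to $Q$, we may assume that $p$ embeds $X$ as a degreewise summand. (The element $h$ lifts, since the projection from the new $\wedge^2Q$ to the old one is a surjective quis.)

Put $Q_1=Q/pS$. The form of $X$ vanishes in $\wedge^2Q_1$, so the image of $h$ there bounds the image of the form of $C$. The composite $Q^\dagger\to X\to X/S\cong S^\dagger$ is dual to $S\to Q$, so it is onto, with kernel $Q_1^\dagger$. Hence the acyclic total complex of $Q^\dagger\to C\oplus X\to Q$ has subcomplexes
\[
(0\to S\to pS)\ \subset\ (Q_1^\dagger\to C\oplus S\to Q).
\]
The first is acyclic, and so is the quotient by the second. Therefore the remaining subquotient $Q_1^\dagger\to C\to Q_1$ is acyclic, and $C$ is metabolic.

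By lemma 1.1, $C$ is equivalent to a strict form $M$ with a strict Lagrangian. For $n$ even, the middle term of this Lagrangian is a Lagrangian summand of $M^{-n/2}$.

It remains to truncate. As $H^{>0}(M)=0$, we have $M=Z\oplus K$, where $Z=\tau_{\leq0}M$ and $K$ is contractible and lies in degrees $\geq0$. The form pairs $M^i$ perfectly with $M^{-n-i}$. So $Z^\perp\cong K^\dagger$ is contractible, lies in degrees $\leq-n$, and pairs perfectly with $K$. Both $K$ and $Z^\perp$ are isotropic, since $n\geq1$. Thus $K\oplus Z^\perp$ is a contractible orthogonal summand of $M$. It contains every term outside $[-n,0]$, and is zero strictly between $-n$ and $0$. Its orthogonal complement is split.
\end{proof}

\section*{2. Realising a complex}

\para{2.1}
The following does not involve a symplectic form.

\begin{proposition}
Let $A$ be a model, $M$ a complex of finitely generated projective $\bA$-modules in degrees $[-n,0]$, and $\mu:\bO_A\to M$ a quis. After replacing $A$ by an equivalent finite model, $\mu$ is an isomorphism.
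\end{proposition}

\begin{proof}
For each $i<0$, and each $m$ in a finite generating set of $M^i$, adjoin to $A$ free generators $z,Dz$ of degrees $i,i+1$. Extend the chain map $\mu$ by $dz\mapsto m$. This changes $A$ by a quis. Now $\mu$ is onto in negative degrees, and so, being a quis, in degree $0$ too.

The kernel of $\mu$ is a bounded above acyclic complex of projectives, and degreewise a summand of $\bO_A$. So it has the form $\bar N\oplus D\bar N$, where $\bar N$ lies in negative degrees and $D$ is injective on $\bar N$. For $-n-1\leq i\leq-1$, lift $\bar N^i$ to a summand $N^i\subset V^i$ by lemma 0.3, and let $N$ be the sum of these finitely many modules.

Let $A_1\subset A$ be generated by $R$, $A^0$, $V^{\geq-n}$ and $N^{-n-1}$. It contains $A^{\geq-n}$, so it is closed under $D$ and has the same $H^0$ as $A$. Put
\[
A_2=A_1/(N,DN).
\]

We check that $A_2$ is a finite model, after shrinking. In degree $0$ it is $A^0/(DN^{-1})$. The map $N^{-1}\otimes\bA\to\Omega_{A^0/R^0}\otimes\bA$, $v\mapsto dDv$, is split injective. By the Jacobian criterion $A_2^0$ is smooth over $R^0$ along $\Spec\bA$, and we may assume that it is smooth. The other relations are the image of
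\[
N\oplus N^{\leq-2}\to A_1,\qquad (v,w)\mapsto v+Dw .
\]
The linear part of this map is split injective modulo $I$, so we may assume that it is split injective, with complement $V'$. By lemma 0.1(i), these relations together with $V'$ freely generate $A_1$ over $R\otimes_{R^0}A^0$. Hence $A_2=(R\otimes_{R^0}A_2^0)[V'\otimes A_2^0]$ as a graded algebra.

The morphisms $A\leftarrow A_1\to A_2$ are isomorphisms on $H^0$. The restriction of $\mu$ to $\bO_{A_1}$ is onto, and its kernel is the acyclic complex spanned by $dN$ and $dDN$. So this restriction is a quis, and it induces an isomorphism $\bO_{A_2}\to M$. By 0.2(c) both morphisms are quis's.
\end{proof}

\para{2.2}
A \emph{Liouville pair} on a model $A$ consists of $f\in A$ of degree $1-n$ and $\phi\in\Omega^1_A$ of degree $-n$, such that
\[
Df=0,\qquad D\phi=df .
\]
These equations say that $\phi-f$ is a cycle in $\LL\Omega_A/F^2$, and the connecting map sends its class to $[d\phi]\in H^{2-n}(F^2\LL\Omega_A)$. So $\omega$ is exact if and only if $\omega=[d\phi]$ for a Liouville pair. We may replace $(f,\phi)$ by
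\begin{equation}\tag{$*$}
(f+Dg,\ \phi-dg-D\psi),\qquad g\in A^{-n},\quad\psi\in(\Omega^1_A)^{-n-1}.
\end{equation}
This is again a Liouville pair. The form $d\phi$ changes by $Dd\psi=(d+D)d\psi$, so its class is the same.

If $\omega$ is symplectic, then $\bO_A$ is homotopy equivalent to a bounded complex, and $(\bO_A,\bar\omega_2)$ determines an equivalence class of forms in the sense of 1.1.

\begin{corollary}
Let $\omega$ be an exact symplectic form on a model $A$, and let $(M,\omega_M)$ be a form in degrees $[-n,0]$ equivalent to $(\bO_A,\bar\omega_2)$. After replacing $A$ by an equivalent finite model, there is a Liouville pair with $\omega=[d\phi]$ and $(\bO_A,\overline{d\phi})\cong(M,\omega_M)$.
\end{corollary}

\begin{proof}
By the proposition we may assume that $\bO_A=M$. Choose a Liouville pair for $\omega$. Then $\omega_M-\overline{d\phi}=D\nu$, with $\nu\in\wedge^2M$ of degree $-n-1$. Write $\nu$ as the reduction of $\sum a\,dv\,dw$, where $a\in A^0$ and $v,w\in A$ are homogeneous. Since $\nu$ has negative degree, we may take each $v$ of negative degree, so that $v$ vanishes in $\bA$. Then $\psi=\sum av\,dw$ has $\overline{d\psi}=\nu$. Apply $(*)$ with this $\psi$.
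\end{proof}

\section*{3. The Darboux theorem}

\para{3.1}
Let $B$ be a finite model with generators in degrees $>-n$. Put $\Omega_B^\dagger=\Hom_B(\Omega_B,B)[n]$ and $T=\Sym_B\Omega_B^\dagger$. As a graded algebra $T$ has the form $B[W']$ of 0.1. The \emph{Liouville form} $\lambda\in T\otimes_B\Omega_B\subset\Omega_T$ is the canonical element of $\Omega_B^\dagger\otimes_B\Omega_B$; it has degree $-n$.

Since $\Omega_B$ is finitely generated and projective as a graded module, a $B$-linear map out of $\Omega_B^\dagger$ is determined by its value on $\lambda$, and this value is arbitrary. So for a cycle $f\in B^{1-n}$ there is a unique derivation $D$ of $T$ which extends that of $B$ and satisfies
\[
D\lambda=df .
\]
It has square zero, as $D^2\lambda=-dDf=0$. Call the resulting cdga $T_f$. In the notation of \cite[3.2]{BG} it is $\Sym^\eta_B\LL_B^\dagger$, where $\eta:\LL_B^\dagger\to B[1]$ is induced by $df$, and its standard form is $\omega^{\std}_{df}=(d+D)\lambda-df=d\lambda$.

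Let $A$ be a cdga over $B$. For the same reason, $\sigma\mapsto\sigma(\lambda)$ is a bijection from morphisms of graded $B$-algebras $T\to A$ to elements of degree $-n$ in $A\otimes_B\Omega_B$. The $B$-linear derivation $D\sigma-\sigma D$ is zero if and only if it kills $\lambda$. Hence \emph{a morphism $T_f\to A$ of cdgas over $B$ is the same as an element $\phi\in A\otimes_B\Omega_B$ of degree $-n$ with $D\phi=df$.}

\para{3.2}
We now apply this to a primitive of $\omega$.

\begin{proposition}
Let $A$ be a finite model with a Liouville pair $(f,\phi)$ such that $(\bO_A,\overline{d\phi})$ is split. After shrinking, and changing the pair by $(*)$, there are a finite model $B\subset A$ which contains $f$ and has generators in degrees $\geq-n/2$, and an isomorphism of cdgas $\sigma:T_f\to A$ with $\sigma(\lambda)=\phi$.
\end{proposition}

\begin{proof}
Let $A_+\subset A$ be generated by $R$, $A^0$ and $V^{>-n/2}$, and let $q$ be the image of $d\phi$ in $\Omega^2_{A/A_+}$. If $n$ is odd, this module is zero in degree $-n$, and we put $B=A_+$.

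If $n$ is even, its part of degree $-n$ is $\wedge^2V^{-n/2}$, and $q$ reduces modulo $I$ to the form on the middle term of $\bO_A$. After shrinking, $q$ is non-degenerate and, by lemma 0.3, has a Lagrangian summand $\Lambda\subset V^{-n/2}$. We put $B=A_+[\Lambda]$.

In both cases $B$ contains $A^{>-n/2}$ and is generated over $R$ in degrees $\geq-n/2$, so it is closed under $D$. As a graded algebra $A=B[W]$ for some $W$, and $d\phi$ vanishes in $\Omega^2_{A/B}$. Moreover $\bO_B\otimes\bA$ is a strict Lagrangian in $\bO_A$, since it consists of all the terms of degree $>-n/2$ and a Lagrangian summand of the middle term.

By lemma 0.1(ii) the image of $\phi$ in $\Omega^1_{A/B}$ is $dg$, for some $g\in A^{-n}$. After applying $(*)$ with this $g$, which does not change $d\phi$, we have
\[
\phi\in\ker(\Omega_A\to\Omega_{A/B})=A\otimes_B\Omega_B .
\]
This submodule is closed under $D$, so it contains $df=D\phi$. By lemma 0.1(ii) again, $f\in B$. By 3.1, $\phi$ defines a morphism of cdgas $\sigma:T_f\to A$ with $\sigma(\lambda)=\phi$.

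Write $\phi=\sum a_i\,db_i$ with $b_i\in B$. Modulo $I$, the linear part of $\sigma$ is the map $(\bO_B\otimes\bA)^\dagger\to\bO_{A/B}$ given by $\sum da_i\otimes db_i$, that is, by $\overline{d\phi}$. It is an isomorphism because $\bO_B\otimes\bA$ is a strict Lagrangian. After shrinking, $\sigma$ is an isomorphism by lemma 0.1(i).
\end{proof}

\para{3.3}
Together the three steps give \cite[Theorem 3.6]{BG}.

\begin{theorem}
Let $\mathcal X\to\mathcal R$ be a locally finitely presented morphism of Deligne--Mumford dg-stacks, with $\mathcal X$ connected. Let $\mathcal P$ be an invertible complex of $D$-modules on $\mathcal X$, placed in degree $n>0$, and let $\omega$ be a $\mathcal P$-shifted symplectic form on $\mathcal X/\mathcal R$. Let $i:\Spec A\to\mathcal X$ be an \'etale chart, over a chart $\Spec R\to\mathcal R$. Assume that

{\rm i)} $i^*\omega_2$ is zero in the Witt group of $A$,

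{\rm ii)} $i^*\omega$ is exact, and

{\rm iii)} $i^*\mathcal P$ is the trivial $D$-module $\mathcal O[-n]$.

\noindent
Then there are an f.p.\ cdga $B$ over $R$, a cycle $f\in B^{1-n}$, and a quis
$\sigma:\Sym^\eta_B\LL_B^\dagger\to A$ which carries $\omega^{\std}_{df}$ to $i^*\omega$. Here $\eta$ is induced by $df$.
\end{theorem}

\begin{proof}
By (iii), $i^*\omega$ is a $(-n)$-shifted symplectic form on $A$, and by 0.2(a) we may take $A$ to be a model. Base change preserves Lagrangians, so by (i) the form $(\bO_A,\bar\omega_2)$ is zero in the Witt group of $\bA$. By proposition 1.2 it is equivalent to a split form. By (ii) and corollary 2.2, this split form is $(\bO_A,\overline{d\phi})$ for an equivalent finite model, on which $i^*\omega=[d\phi]$. Proposition 3.2 identifies $(A,d\phi)$ with $(T_f,d\lambda)$.

We now have a chain of quis's from $T_f$ to the original $A$, compatible with the forms. If we choose cofibrant representatives for $B$ and $\LL_B^\dagger$, then $\Sym^\eta_B\LL_B^\dagger$ is cofibrant, and the chain is represented by a single quis.
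\end{proof}

\begin{remark}
The proof uses (i) only after restriction to $H^0(A)$. It also shows that $\LL_B$ may be taken of Tor amplitude $[-\lfloor n/2\rfloor,0]$.
\end{remark}

\para{3.4}
Near a point we can do without hypothesis (i), and without the results of \S1.

\begin{corollary}
Let $\omega$ be an exact $(-n)$-shifted symplectic form on an f.p.\ cdga $A$, and let $x\in\Spec H^0(A)$. The following holds on a Zariski neighbourhood of $x$.

{\rm a)} If $n\not\equiv2\bmod4$, then $(A,\omega)$ is equivalent to some $(T_f,d\lambda)$.

{\rm b)} If $n\equiv2\bmod4$, then $(A,\omega)$ is equivalent to
\[
\Sym_B(\Omega_B^\dagger\oplus P),\qquad \omega=[d\phi],\qquad \phi=\lambda+\sum u_jz_j\,dz_j .
\]
Here $B$ is a finite model with generators in degrees $>-n/2$, the module $P$ is free on generators $z_j$ of degree $-n/2$, and the $u_j$ are units of $B^0$. The differential is determined by
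\[
Dz_j=s_j,\qquad D\phi=d\Bigl(f+\sum u_js_jz_j\Bigr),
\]
where the $s_j\in B^{1-n/2}$ are cycles, and $f\in B^{1-n}$ satisfies $Df+\sum u_js_j^2=0$.
\end{corollary}

\begin{proof}
Near $x$, represent $\bO_A$ by a bounded complex $M$ of free modules in degrees $\leq0$ whose differential vanishes at $x$. The quis $M^\dagger\to M$ is an isomorphism at $x$, hence near $x$. So $M$ is strict and lies in degrees $[-n,0]$. A non-degenerate alternating form has a Lagrangian locally, so in case (a) $M$ is split near $x$. Then corollary 2.2 and proposition 3.2 apply.

In case (b), realise $M$ by corollary 2.2, with Liouville pair $(F,\phi)$. In the notation of 3.2 take $B=A_+$, and diagonalise $q=\sum u_j\,dz_j\,dz_j$ near $x$. By degree, $s_j=Dz_j$ lies in $B$. The form $\phi'=\phi-\sum u_jz_j\,dz_j$ is closed relative to $B$. So by lemma 0.1(ii) and $(*)$ we may assume that $\phi'\in A\otimes_B\Omega_B$.

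Then $\lambda\mapsto\phi'$, $z_j\mapsto z_j$ defines a morphism of graded $B$-algebras $\Sym_B(\Omega_B^\dagger\oplus P)\to A$. Modulo $I$, its linear part is the identity in degree $-n/2$, and is the isomorphism $M^\dagger\to M$ in lower degrees. So it is an isomorphism after shrinking. Finally, in $\Omega^1_{A/B}$ we have $dF=D\phi=\sum u_js_j\,dz_j$. Hence $f=F-\sum u_js_jz_j$ lies in $B$, and $DF=0$ is the stated equation for $f$.
\end{proof}

\begin{remark}
\'Etale locally we may take $u_j=1$. If $P$ has even rank, then $q$ has a Lagrangian \'etale locally, and we get a twisted cotangent bundle in case (b) too.
\end{remark}

\begin{remark}
If $R=k$, exactness is automatic near $x$. Indeed, by \cite[Proposition 5.7(a)]{BBJ}, on a finite model with $V$ and $\Omega_{A^0}$ free, every closed $2$-form of negative degree comes from a Liouville pair. (There $k$ is algebraically closed, but exactness can be tested after extending $k$.) Over a general base exactness can fail \cite{P}. It cannot be dropped from the corollary, as the normal forms are exact.
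\end{remark}

\para{3.5}
If all the $s_j$ vanish, the algebra in (b) is the product $T_f\otimes_B\Sym_BP$. This is the local model in the corollary of \cite[3.6]{BG}, if the twist there is the one induced by $df$. We finish by showing that such a product does not always exist.

Take $R=k$, $n=2$, $B=k[a,b]$, $f=0$, and
\[
u=(1,1,-1),\qquad s=(a^2-b^2,\ 2ab,\ a^2+b^2).
\]
As $\sum u_js_j^2=0$, the formulae in (b) define a symplectic cdga $A$, with $H^0(A)=k[a,b]/(a,b)^2$. At its unique point $x$, the cohomology of $\LL_A|_x$ has dimensions $2,3,2$.

Suppose that $A$, or an \'etale neighbourhood of $x$, were equivalent to $T\otimes_{B'}\Sym_{B'}P'$, with $T$ a twisted cotangent bundle of some $B'$ and $P'$ a bundle in degree $-1$. Then $H^0(T)=H^0(A)$ and $\LL_A|_x=\LL_T|_x\oplus P'|_x$. The Euler characteristic of $\LL_T$ is even and that of $\LL_A$ is $1$. So $P'|_x\neq0$, and $\dim H^{-1}(\LL_T|_x)\leq2$. But $H^{-1}(\LL_T|_x)$ surjects onto $H^{-1}(\LL_{H^0(T)}|_x)$, which has dimension $3$ because $(a,b)^2$ needs three generators. This is a contradiction.

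\end{document}
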